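\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\hX}{\widehat{X}}
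\newcommand{\tX}{\widetilde{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}

\title[On the correction term for rational surface singularities]
{On the correction term in the cotangent cohomology of rational surface
singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the correction term $c(X)$ in the dimension formulas for $T^1$ and
$T^2$ for every rational surface singularity $X$ with almost reduced
fundamental cycle. Gustavsen bounded $c(X)$ by the number of $3$-configurations
in the dual graph, and proved equality under a negativity hypothesis. We show
that equality can fail, and we find exactly which $3$-configurations
contribute. For an arbitrary rational surface singularity we split $c(X)$ into
contributions from blocks of the graph. This gives bounds in general, and an
exact formula for a class in which curves of any self-intersection may occur
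multiply in the fundamental cycle.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a rational surface singularity of embedding dimension $e\geq4$. The
dimensions of the space $T^1_X$ of first order deformations and of the
obstruction space $T^2_X$ are known for a number of classes of such
singularities, see \cite{BK}, \cite{BC}, \cite{JS}, \cite{dJ}. For arbitrary
$X$, Christophersen and Gustavsen \cite[Theorems 3.13 and 3.8]{CG} compared
them with the corresponding dimensions for the blowup $\hX$:
\begin{equation}\label{CGformulas}
\begin{aligned}
\dim T^1_X&=(e-4)+\dim T^1_{\hX}+c(X),\\
\dim T^2_X&=(e-2)(e-4)+\dim T^2_{\hX}+c(X).
\end{aligned}
\end{equation}
The higher cotangent modules satisfy similar formulas without a correction term
\cite{St1}. The problem that remains is to find $c(X)$. It is zero if the
fundamental cycle $Z$ is reduced \cite{JS}, \cite{CG}, and if $X$ is
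determinantal \cite{dJ}.

The closest earlier work is that of Gustavsen \cite{G}. He calls $Z$
\emph{almost reduced} if only $-2$-curves occur in it with multiplicity greater
than one. A maximal connected set of $-2$-curves then has $n\leq3$ neighbours
in the dual graph, and is called an \emph{$n$-configuration}. He proves that
$c(X)$ is at most the number of $3$-configurations, and that equality holds if
$Z\cdot E_i<0$ for every exceptional curve $E_i$ with $E_i^2\neq-2$. We compute
$c(X)$ without this hypothesis.

A $3$-configuration and its three neighbours $F_1$, $F'$, $F_{p+q-1}$ have the
shape
\begin{equation}\label{shape}
\begin{array}{ccccccccc}
&&&&F'&&&&\\
&&&&|&&&&\\
F_1&-&F_2&-\cdots-&F_q&-\cdots-&F_{p+q-2}&-&F_{p+q-1}
\end{array}
\end{equation}
with $2\leq q\leq p$. We call the configuration \emph{inessential} if
$p=sq+1$ for an integer $s$, and $F_1$ and $F'$ are still contracted to one and
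the same point after the singular points have been blown up $s$ times. Otherwise
we call it \emph{essential}. By a theorem of Tjurina this can be read off from
the dual graph. Let $\nu(X)$ be the number of essential $3$-configurations. Our
main result is as follows.

\begin{theorem*}
If $X$ is a rational surface singularity with $e\geq4$ whose fundamental cycle
is almost reduced, then $c(X)=\nu(X)$. Moreover
\begin{align*}
\dim T^1_X&=h^1(\tX,\Theta_{\tX})+\sum_Y(e_Y-4)+\nu(X),\\
\dim T^2_X&=\sum_Y(e_Y-2)(e_Y-4)+\nu(X),
\end{align*}
where $\tX$ is the minimal resolution and $Y$ runs through the infinitely near
singularities of embedding dimension $e_Y\geq4$, including $X$.
\end{theorem*}

These formulas extend those of de Jong and van Straten \cite{JS} from reduced
to almost reduced fundamental cycles. Inessential configurations exist already
for $e=6$, so the equality in \cite{G} is false without its hypothesis; see
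Example \ref{example}.

The method applies to every rational surface singularity. Removing from the
graph the curves of multiplicity one which are not $-2$-curves divides it into
\emph{blocks}, and we show that $c(X)$ is a sum over the blocks. The blocks
consisting of $-2$-curves contribute $\nu(X)$, whatever the rest of the graph
is. Let $D$ be the part of $Z-Z_{\mathrm{red}}$ on the other blocks, and let
$K$ be the canonical divisor of $\tX$. In Theorem \ref{general} we prove that
\[
\nu(X)\leq c(X)\leq\nu(X)+D\cdot(K-Z),
\]
with a further term in the lower bound, and we give the exact value of $c(X)$
whenever $Z$ is negative on the components of $D$. The main theorem is the case
$D=0$. In the remaining cases we obtain only the bounds. They suffice to show
that if no rational double point is infinitely near to $X$, then $c(X)=0$ if
and only if the tangent cone of $X$ is reduced.

We work with products of K\"ahler differentials and $2$-forms. Their use to
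describe the dual of $T^1$ goes back to Behnke and Kn\"orrer \cite{BK}. From
\cite{G} we take the idea of treating the configurations one at a time, on a
surface where only $-2$-curves are contracted. That surface by itself gives
only an upper bound, which we obtain again in Lemma \ref{weak} without going
through the list of configurations. The tools which lead to the exact value
are Propositions \ref{blowup} and \ref{local}.

\section{Notation and preliminaries}

\subsection{Rational singularities and their blowups}

Singularities are complex analytic germs, and modifications are considered near
the exceptional set. Coherent sheaves on them have no cohomology in degrees
$\geq2$. From now on $X$ is a rational surface singularity with $e\geq4$, that
is, not a rational double point (RDP). We write $E=\sum E_i$ for the reduced
exceptional divisor of $\tX$ and $Z=\sum r_iE_i$ for the fundamental cycle, the
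smallest positive cycle with $Z\cdot E_i\leq0$ for all $i$. By \cite{Ar}, $E$
is a tree of smooth rational curves, $\fm\cO_{\tX}=\cO(-Z)$, the multiplicity
is $e-1$, and $\chi(\cO_\Delta)\geq1$ for every positive cycle $\Delta$, with
equality for $\Delta=Z$. We abbreviate $H^i(\tX,\cO(\Delta))$ to $H^i(\Delta)$.

A \emph{partial resolution} is a normal surface $S$ obtained from $\tX$ by
contracting some of the $E_i$. Its singularities are rational, and $\omega_S$
is the direct image of $\cO(K)$. Every compact curve on $S$ has $H^1(\cO)=0$.
In particular an $E_i$ which is not contracted is embedded in $S$. We use three
further results.

\begin{enumerate}
\item[(R1)] (Tjurina \cite{Tj}.) The blowup $\hX$ is the partial resolution
which contracts exactly the curves with $Z\cdot E_i=0$.
\item[(R2)] (Lipman \cite[\S7 and \S12]{Li}.) On a resolution of a rational
singularity, a line bundle of non-negative degree on all exceptional curves is
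globally generated and has $H^1=0$. For two such bundles, multiplication of
global sections is surjective. In particular $H^0(K-Z)=\fm\omega_X$ and
$H^1(K-2Z)=0$.
\item[(R3)] (Wahl \cite{Wa}, see also \cite[\S1.1]{CG}.) The tangent cone of
$X\subset\CC^e$ is Cohen--Macaulay. Its ideal is generated by quadrics, which
are the initial forms of a set of generators of the ideal $I$ of $X$.
\end{enumerate}

A curve with $Z\cdot E_i=0$ will simply be called \emph{contracted}. Let
$C\subset\hX$ be the Cartier divisor defined by $\fm\cO_{\hX}$, and let $x$
denote a local equation of $C$.

The \emph{infinitely near singularity of level $0$} is $X$, and those of level
$i+1$ are the singular points on the blowups of those of level $i$. The minimal
resolution $\tY$ of such a singularity $Y$ is a neighbourhood of a connected
part of $E$, whose curves are said to \emph{lie in} $Y$. Its fundamental cycle
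satisfies $Z_Y\leq Z$. We write $t$ for a local equation of the exceptional
divisor on the blowup $\hY$.

\subsection{The correction term}\label{correction}

Following \cite{CG}, let $\mathcal{F}^1$ be the cokernel of the natural map
$\operatorname{Der}(\cO_{\CC^e},\cO_{\hX})\to\sHom(I,\cO_{\hX})$ of sheaves on
$\hX$. By definition
\[
c(X)=h^1(\hX,\fm\mathcal{F}^1).
\]
Let $M$ be the blowup of $\CC^e$ at the origin, with exceptional divisor $\PP$.
Let $\cI$ be the ideal sheaf of $\hX$ in $M$, and put
\[
\cN=\sHom(\cI,\cO_{\hX}),\qquad \cE=\Omega_M(\log\PP)|_{\hX},\qquad
\cB=\operatorname{im}(\cE^\vee\to\cN).
\]
If $y_1,\dots,y_e$ are the coordinates, then on the chart where $x=y_1$ the
bundle $\cE$ has the basis $dx/x$, $d(y_2/x),\dots,d(y_e/x)$. Hence $\cE(-C)$
is the trivial bundle with basis $dy_1,\dots,dy_e$. By (R3) we have
$I\cO_M=x^2\cI$, so $\sHom(I,\cO_{\hX})=\cN(2C)$, as in \cite[\S3.1]{CG}. It
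follows that $\mathcal{F}^1=\cN(2C)/\cB(C)$, and therefore
\begin{equation}\label{mF}
\fm\mathcal{F}^1\cong(\cN/\cB)(C).
\end{equation}

\subsection{Some sheaves of tensors}

By a \emph{tensor} we mean a meromorphic section of $\Omega^1\otimes\Omega^2$.

\begin{definition}
For a map $S\to T$ of partial resolutions, $\cQ_{S/T}$ is the sheaf on $S$
generated by the tensors $df\otimes\eta$, where $f$ is a local holomorphic
function on $T$ and $\eta$ is a local section of $\omega_S$. We put
$\cQ_S=\cQ_{S/S}$, and write $\cQ_Y$ for its stalk at a point $Y$.
\end{definition}

Thus $\cQ_S$ is $\Omega_S\otimes\omega_S$ modulo torsion. A section of $\cQ_T$
is a section of $\cQ_{S/T}\subset\cQ_S$. In particular it is holomorphic on
$\tX$. We need one local calculation.

\begin{lemma}\label{An}
Let $P$ be an $A_n$-singularity. Let $H$ be a smooth curve germ on its minimal
resolution, transversal to an end curve of the exceptional chain at a point $o$
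which is on no other curve of the chain. Let $h\in\cO_P$ vanish to order at
least two along $H$, and let $\zeta$ be a section of $\cO(K+H)$.
\begin{enumerate}
\item We have $dh\otimes\zeta\notin\cQ_P$ if and only if $h$ has order one along
some exceptional curve and the residue of $\zeta$ on $H$ is non-zero at $o$.
\item Let $(H',h',\zeta')$ be a second such triple at the opposite end, with
$H\cap H'=\emptyset$. If neither $dh\otimes\zeta$ nor $dh'\otimes\zeta'$ is in
$\cQ_P$, then $dh\otimes\zeta+\lambda\,dh'\otimes\zeta'\in\cQ_P$ for a constant
$\lambda\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may write $P$ as $yz=w^{n+1}$, with $H$ given by $\fp=(z,w)$ and $H'$ by
$(y,w)$. Let $\omega_0$ generate $\omega_P$ and put $\zeta_0=(y/w)\omega_0$.
Then $\zeta\equiv g\zeta_0$ modulo $\omega_P$ for some $g\in\cO_P$, and the
residue of $\zeta$ is non-zero at $o$ exactly if $g(0)\neq0$. The second
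symbolic power of $\fp$ is $(z,w^2)$, so $h=uz+vw^2$. This function has order
one along some exceptional curve exactly if $u(0)\neq0$.

Since $\fp\zeta_0\subset\omega_P$, we have $df\otimes\zeta_0\in\cQ_P$ for
$f\in\fp^2$. Also $z\fm_P\subset\fp^2$, because $yz=w^{n+1}$. Modulo $\cQ_P$ we
therefore get
\[
dh\otimes\zeta\equiv d(gh)\otimes\zeta_0\equiv
g(0)u(0)\,w^n\frac{dz}{z}\otimes\omega_0 .
\]
The only K\"ahler forms with the same torus weight as $w^n\,dz/z$ are the
constant multiples of $w^{n-1}dw$. This proves (1). Part (2) follows from
$w^n(dy/y+dz/z)=(n+1)w^{n-1}dw$.
\end{proof}

\section{Blocks and configurations in the dual graph}

\begin{definition}
A \emph{cut curve} is a curve $E_i$ with $E_i^2\neq-2$ and $r_i=1$. A
\emph{block} is a connected component of the dual graph with the cut curves
removed. A block which consists of $-2$-curves and has $n$ neighbours is an
\emph{$n$-configuration}.
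\end{definition}

So $Z$ is almost reduced if and only if all blocks are configurations, and in
that case our terminology agrees with that of \cite{G}. Let $Y$ be a singular
point of $\hX$. A cut curve $F$ of $X$ which lies in $Y$ is a cut curve of $Y$,
since $Z_Y\leq Z$. From $Z_Y\cdot F=-(Z-Z_Y)\cdot F$ we also see that
\begin{equation}\label{drop}
Z_Y\cdot F<0\quad\text{if $Z_Y$ is smaller than $Z$ on some neighbour of $F$
in $E$.}
\end{equation}

The configurations are classified in \cite{Ro}, \cite{G} and \cite{St2}. We
prove the few facts about them that we need.

\begin{lemma}\label{config}
Let $B$ be an $n$-configuration and $G\subset\CC^3$ the RDP obtained by
contracting it. Let $\fa\subset\cO_G$ be the ideal of the reduced image
$\Gamma$ of the neighbours of $B$.
\begin{enumerate}
\item Given multiplicity one on the neighbours, the multiplicities of $Z$ on
$B$ are the smallest positive ones with $Z\cdot E_i\leq0$ for all $E_i$ in $B$.
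The ideal $\fa$ consists of the sections of $\cO(-Z)$ near $B$.
\item We have $1\leq n\leq3$, and in suitable coordinates $\Gamma$ is a union
of $n$ coordinate axes.
\item If $n=3$, then $B$ has the shape \eqref{shape}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The minimum of two solutions of the inequalities is a solution. Replacing
$Z$ on $B$ by a smaller solution would contradict the definition of $Z$. The
orders of a non-zero element of $\fa$ along the curves of $B$ form a solution,
and this gives the second assertion.

(2) Let $E'$ be the reduced exceptional curve on the partial resolution which
contracts $B$, and let $N$ be its number of components. As $H^1(\cO_{E'})=0$,
the $\delta$-invariants of its points add up to $N-1$. A point with $m$
branches has $\delta\geq m-1$, with equality only for a union of coordinate
axes. The numbers $m-1$ add up to at least $N-1$, as $E'$ is connected. So
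equality holds at every point, and $n\leq3$ because $\Gamma\subset\CC^3$.
Finally $n\geq1$ because $X$ is not an RDP.

(3) The equation of $G$ lies in $(z_1z_2,z_1z_3,z_2z_3)$. Its quadratic part
thus has rank at least two, so $B$ is a chain. If $T$ is a reduced chain of
$-2$-curves with $m$ neighbours, and $T'$ is the sum of these, then
$\chi(\cO_{2T+T'})=4-m$. Hence $m\leq3$. The smallest subchain of $B$ meeting
the three neighbours is therefore $B$ itself. We obtain \eqref{shape}, and we
get $q\leq p$ by reversing the chain if necessary.
\end{proof}

\begin{lemma}\label{chain}
Let a configuration $B$ be a chain of consecutively numbered curves $F_j$, with
a neighbour $F'$ meeting $F_q$. Suppose that the other neighbours, if there are
any, prolong the chain at its ends, and let $F_{l+1},\dots,F_{m-1}$ be the
prolonged chain. Then the multiplicity of $Z$ on $F_j$ is
\[
\rho_j=\min(j-l,\ q-l,\ m-q,\ m-j).
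\]
For $F_j$ in $B$ we have $Z\cdot F_j=-1$ if $j=l+m-q$, and $Z\cdot F_j=0$
otherwise.
\end{lemma}

\begin{proof}
Write $r_j$ for the multiplicity on $F_j$, and put $r_l=r_m=0$. We have
$\rho_l=\rho_m=0$, $\rho_{l+1}=\rho_{m-1}=1$ and
\[
2\rho_j-\rho_{j-1}-\rho_{j+1}=\delta_{j,q}+\delta_{j,l+m-q}.
\]
Thus $r_j\leq\rho_j$ by Lemma \ref{config}(1). Conversely,
$r_{l+1},\dots,r_{m-1}$ is a concave sequence of positive integers, so
$r_j\geq\min(j-l,r_q,m-j)$. Since $2r_q>r_{q-1}+r_{q+1}$, the sequence
increases strictly up to $q$ or decreases strictly from $q$ on. Hence
$r_q\geq\min(q-l,m-q)$, and $r_j=\rho_j$.
\end{proof}

For the $3$-configuration \eqref{shape} we have $l=0$ and $m=p+q$. The
multiplicities are $\min(j,q,p+q-j)$, and the only curve of the configuration
which is not contracted is $F_p$, with $Z\cdot F_p=-1$.

\begin{definition}\label{essential}
The $3$-configuration \eqref{shape} is \emph{inessential} if $p=sq+1$ for an
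integer $s$, and $F_1$ and $F'$ lie in a common infinitely near singularity of
level $s$. Otherwise it is \emph{essential}. For any $X$ we denote by $\nu(X)$
the number of essential $3$-configurations.
\end{definition}

For instance, a configuration with $p=q+1$ is inessential exactly when
$Z\cdot F_1=Z\cdot F'=0$.

\section{A dual description of the correction term}

For $\eta\in H^0(K-Z)$ consider the condition
\begin{equation}\label{cond}
x^{-2}dx\otimes\eta\in\cQ_{\hX}\quad\text{at every point of }\hX .
\end{equation}
It does not depend on the local equation $x$, because $\eta/x$ is a section of
$\omega_{\hX}$. It holds for all $\eta\in H^0(K-2Z)$. Let
\[
W\subset H^0(K-Z)/H^0(K-2Z)
\]
be the space of classes which satisfy \eqref{cond}.

\begin{proposition}\label{dual}
We have $c(X)=\dim W$.
\end{proposition}

\begin{proof}
Write $\omega=\omega_{\hX}$. The sheaf $\cN/\cB$ is a module on some multiple
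of $C$. By \eqref{mF} and Serre duality on this Cohen--Macaulay curve,
\[
c(X)=h^0\bigl(\sExt^1(\cN/\cB,\omega)(-C)\bigr).
\]
The reflexive sheaf $\cN$ is maximal Cohen--Macaulay, so
$\sExt^1(\cN,\omega)=0$ and
\[
\sExt^1(\cN/\cB,\omega)=\sHom(\cB,\omega)/\sHom(\cN,\omega).
\]
Off $C$, the kernel of $\cE^\vee\to\cB$ is the tangent bundle. Hence
$\sHom(\cB,\omega)$ consists of the sections
\[
\frac{dx}{x}\otimes\eta_1+\sum_{i\geq2}d(y_i/x)\otimes\eta_i
\]
of $\cE\otimes\omega$ which give the zero tensor on $\hX$. On the smooth locus
of $\hX$ the conormal sheaf is a subbundle of $\Omega_M|_{\hX}$. There such a
section belongs to $\sHom(\cN,\omega)$ if and only if $\eta_1\in x\omega$. The
same holds everywhere, since $\sHom(\cN,\omega)$ and $x\omega$ are reflexive.
The residue map, which takes the section to $\eta_1$ modulo $x$, thus
identifies $\sExt^1(\cN/\cB,\omega)$ with
\[
\{\eta_1\in\omega: x^{-1}dx\otimes\eta_1\in\cQ_{\hX}\}/\omega(-C).
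\]
Twist by $\cO(-C)$, take global sections, and use $H^1(K-2Z)=0$.
\end{proof}

To use this we must be able to decide whether a tensor lies in $\cQ_Y$. The
next proposition moves this question to the blowup.

\begin{proposition}\label{blowup}
Let $Y$ be a rational singularity which is not an RDP. A tensor $\xi$ lies in
$\cQ_Y$ if and only if there is an $\eta\in H^0(\tY,K-Z_Y)$ such that
\[
\xi-\frac{dt}{t}\otimes\eta\in t\,\cQ_{\hY}\quad\text{at every point of }\hY.
\]
\end{proposition}

\begin{proof}
In this proof the notation of Section \ref{correction} refers to $Y$, and
$\omega=\omega_{\hY}$. The condition is necessary because of the identity
\begin{equation}\label{identity}
\sum dy_i\otimes\eta_i-\frac{dt}{t}\otimes\sum y_i\eta_i
=t\sum d(y_i/t)\otimes\eta_i .
\end{equation}
Conversely, given $\eta$, we can write $\eta=\sum y_i\eta_i$ with
$\eta_i\in\omega_Y$ by (R2). After subtracting $\sum dy_i\otimes\eta_i$ we may
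assume that $\xi$ is a global section of $\cQ_{\hY}(-C)$. It is enough to lift
$\xi$ along the surjection
\[
\Omega_M\otimes\omega(-C)\longrightarrow\cQ_{\hY}(-C).
\]
Indeed, a lift gives a global section of
$\cE(-C)\otimes\omega=\bigoplus dy_i\otimes\omega$, and
$H^0(\omega)=\omega_Y$.

The sheaf $\mathcal{K}=(\cI/\cI^2)\otimes\omega(-C)$ maps to the kernel of this
surjection, with cokernel supported at the singular points. So it suffices to
show that $H^1(\mathcal{K})=0$. As $H^1(\mathcal{K}(-nC))=0$ for large $n$,
this follows by descending induction if $H^1(\mathcal{K}(-nC)|_C)=0$ for all
$n\geq0$. Let $\cI_C$ be the ideal sheaf of $C$ in $\PP$. Since $t$ is not a
zero divisor on $\hY$, and $\omega|_C=\omega_C(1)$, we have
\[
\mathcal{K}(-nC)|_C=(\cI_C/\cI_C^2)\otimes\omega_C(n+2).
\]
The $H^1$ of this sheaf is dual to $\operatorname{Hom}(\cI_C,\cO_C(-n-2))$.

By (R3), such a homomorphism $\phi$ is determined by its values on the
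quadrics, and $\bigoplus_j H^0(\cO_C(j))$ is the coordinate ring of the tangent
cone. So $\phi=0$ if $n>0$. If $n=0$, the values are constants. Reducing modulo
a regular sequence of two linear forms, we get a homomorphism
$(z)^2\to\CC[z]/(z)^2$ in $e_Y-2\geq2$ variables $z_i$. For $k\neq j$ the
relation $z_k\phi(z_iz_j)=z_j\phi(z_iz_k)$ shows that the constant
$\phi(z_iz_j)$ is zero.
\end{proof}

\begin{corollary}\label{step}
Let $Y$ be as in Proposition \ref{blowup}, let $h\in\fm_Y$, and let $\zeta$ be
a meromorphic $2$-form on $\tY$ without poles along the curves lying in $Y$.
Assume that along each polar curve the order of $h$ exceeds the order of the
pole. Then $dh\otimes\zeta\in\cQ_Y$ if and only if there is an
$\eta\in H^0(\tY,K-Z_Y)$ with
\begin{equation}\label{star}
d(h/t)\otimes\zeta+t^{-2}dt\otimes\eta\in\cQ_{\hY}
\quad\text{at every point of }\hY .
\end{equation}
The first term of \eqref{star} lies in $\cQ_{\hY}$ except possibly at singular
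points of $\hY$ on the polar curves.
\end{corollary}

\begin{proof}
We have $h\zeta\in H^0(\tY,K-Z_Y)$, and $t$ times the tensor in \eqref{star} is
$dh\otimes\zeta-t^{-1}dt\otimes(h\zeta-\eta)$. Now apply Proposition
\ref{blowup}. The last assertion is clear away from the polar curves, and at
smooth points it follows from the assumption on the orders.
\end{proof}

Next we show that membership in $\cQ_Y$ can be tested point by point after
extracting cut curves.

\begin{proposition}\label{local}
Let $Y$ be a rational singularity and $\Sigma$ a set of cut curves of $Y$. Let
$Y_\Sigma$ be obtained from $\tY$ by contracting all other exceptional curves.
Then every global section $\xi$ of $\cQ_{Y_\Sigma/Y}$ lies in $\cQ_Y$.
\end{proposition}

\begin{proof}
We use induction on the number of exceptional curves. We may assume that
$\Sigma\neq\emptyset$, so that $Y$ is not an RDP. Cover the exceptional curve
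of $Y_\Sigma$ by finitely many open sets $U_\alpha$ on which
$\xi=\sum dy_i\otimes\eta_{\alpha i}$ with
$\eta_{\alpha i}\in\omega_{Y_\Sigma}$. We can arrange that
$\tY\to Y_\Sigma$ is an isomorphism over $U_\alpha\cap U_\beta$ for
$\alpha\neq\beta$. Put $\eta_\alpha=\sum y_i\eta_{\alpha i}$. This is a section
of $\cO(K-Z_Y)$ on the inverse image of $U_\alpha$.

By \eqref{identity}, the tensor $t^{-2}dt\otimes(\eta_\alpha-\eta_\beta)$ is
holomorphic on $U_\alpha\cap U_\beta$. The divisor of $t$ is reduced there, so
$\eta_\alpha-\eta_\beta$ is divisible by $t^2$. Since $H^1(K-2Z_Y)=0$, there is
an $\eta\in H^0(K-Z_Y)$ such that each $\eta_\alpha-\eta$ is divisible by
$t^2$. Over $U_\alpha$ we have
\[
t^{-1}\Bigl(\xi-\frac{dt}{t}\otimes\eta\Bigr)
=\sum d(y_i/t)\otimes\eta_{\alpha i}+dt\otimes\frac{\eta_\alpha-\eta}{t^2}.
\]
Let $T$ be the partial resolution which contracts the curves $E_i\notin\Sigma$
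with $Z_Y\cdot E_i=0$. It maps to both $Y_\Sigma$ and $\hY$, and the formula
shows that the left hand side lies in $\cQ_{T/\hY}$ at every point. By the
induction hypothesis, applied to the singular points of $\hY$, it lies in
$\cQ_{\hY}$. Proposition \ref{blowup} now gives $\xi\in\cQ_Y$.
\end{proof}

Let $S=S(X)$ be the partial resolution which contracts the curves with
$Z\cdot E_i=0$ other than the cut curves. By Proposition \ref{local}, condition
\eqref{cond} is equivalent to
\begin{equation}\label{condS}
x^{-2}dx\otimes\eta\in\cQ_{S/\hX}\quad\text{at every point of }S.
\end{equation}
For a block $B$ put $D_B=\sum_{E_i\in B}(r_i-1)E_i$ and
\[
V_B=H^0(K-2Z+D_B)/H^0(K-2Z)=H^0(\omega_{D_B}(-2Z)),\qquad W_B=W\cap V_B .
\]

\begin{corollary}\label{split}
We have $W=\bigoplus_BW_B$, where $B$ runs through the blocks.
\end{corollary}

\begin{proof}
If $\eta$ satisfies \eqref{cond}, then $x^{-2}dx\otimes\eta$ is holomorphic on
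$\tX$, so $\eta\in H^0(K-Z-E)$. The cycle $Z-E$ is the sum of the disjoint
cycles $D_B$. Hence $W\subset\bigoplus V_B$, and modulo $H^0(K-2Z)$ we can
write $\eta=\sum\eta_B$ with $\eta_B\in H^0(K-2Z+D_B)$. The images of different
blocks in $S$ are disjoint. Away from the image of $B$ the form $\eta_B/x^2$
lies in $\omega_S$, so $\eta_B$ satisfies \eqref{condS} there. Consequently
$\eta$ satisfies \eqref{condS} if and only if every $\eta_B$ does.
\end{proof}

\section{The proof of the main theorem}

It remains to compute $W_B$. For a configuration $B$ we first replace
$\cQ_{S/\hX}$ in \eqref{condS} by the larger sheaf $\cQ_S$. This leaves at most
one candidate, up to a scalar. Two further lemmas decide whether the candidate
lies in $W$. The lemmas hold for every rational singularity with $e\geq4$, and
we shall apply them to infinitely near singularities as well as to $X$.

\begin{lemma}\label{weak}
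Let $B$ be an $n$-configuration. Consider the sections $\eta$ of $\cO(K-Z)$
near $B$ such that $x^{-2}dx\otimes\eta\in\cQ_S$ along the image of $B$. Modulo
sections of $\cO(K-2Z)$, they form a space which is zero if $n\leq2$ and of
dimension at most one if $n=3$.
\end{lemma}

\begin{proof}
Let $G$ and $\fa$ be as in Lemma \ref{config}. By (R2), $\fa^j$ consists of the
sections of $\cO(-jZ)$ near $B$. So near the image of $B$ the surface $S$ is
the blowup $G'$ of $G$ in $\fa$. Both $G$ and $G'$ have only RDPs, so their
sheaves of K\"ahler differentials are torsion free. Write $\eta=f\omega_0$ with
$f\in\fa$ and $\omega_0$ a generator of $\omega_G$. The condition says that
$fx^{-2}dx\in\Omega_{G'}$. Therefore
\[
df=x\,d(f/x)+x\cdot fx^{-2}dx\in H^0(G',\fa\Omega_{G'}).
\]

We claim that $H^0(G',\fa\Omega_{G'})=\fa\Omega_G$. This is clear if $\fa$ is
principal. In general $\fa$ is a maximal Cohen--Macaulay module of rank one.
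Over $\cO_{\CC^3}$ it has a minimal presentation by a square matrix whose
determinant is the equation $g$ of $G$. As $g$ has order two, the only other
case is that of a $2\times2$ matrix, with $\fa=(x_0,x_1)$. The two relations
give two equations on $\CC^3\times\PP^1$ which are linear on $\PP^1$. They
define a local complete intersection surface which is isomorphic to $G$ away
from a curve, and is hence equal to $G'$. The conormal sequence, twisted by
$\cO(1)=\fa\cO_{G'}$, is
\[
\cO_{G'}^{2}\longrightarrow\cO_{G'}(1)^{3}\oplus\cO_{G'}(-1)
\longrightarrow\fa\Omega_{G'}\longrightarrow0 .
\]
The image of $\cO_{G'}^2$ has $H^1=0$, so global sections of
$\fa\Omega_{G'}$ lift to the middle term. The first summand gives
$\fa\Omega_G$. The second gives the forms $u(x_0dx_1-x_1dx_0)$, where $u$ is
meromorphic and $u\fa\subset\cO_G$. Such a form is equal to
$x_0\,d(ux_1)-x_1\,d(ux_0)$, which lies in $\fa\Omega_G$. This proves the
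claim.

Let $\fb\subset\cO_{\CC^3}$ be the ideal of $\Gamma$, and lift $f$ to $\fb$. By
the claim $df-v\,dg\in\fb\Omega_{\CC^3}$ for some function $v$. Since
$g\in\fb$, the function $f-vg$ vanishes along the $n$ axes together with its
differential. The ideal of such functions is monomial. It is $\fb^2$ for
$n\leq2$ and $\fb^2+\CC z_1z_2z_3$ for $n=3$. The lemma follows.
\end{proof}

Let $H$ be a curve of multiplicity at least two in $Z$ which is not contracted,
and let $Y\in\hX$ be a point on $H$. We say that $H$ is \emph{free at} $Y$ if
$dx\otimes\zeta\in\cQ_Y$ for all sections $\zeta$ of $\cO(K+H)$ near the fibre
over $Y$. As $H$ is embedded in $\hX$, it suffices to test one $\zeta$ whose
residue does not vanish at $Y$. Clearly $H$ is free at smooth points of $\hX$.

Suppose in addition that $H^2=-2$ and $Z\cdot H=-1$. Then $K-2Z+H$ has degree
zero on $H$, and by (R2) there is a form
\[
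\eta_H\in H^0(K-2Z+H)
\]
which generates this bundle along $H$. It satisfies \eqref{cond} if and only if
$H$ is free at all its points.

\begin{lemma}\label{string}
Let $H$ be a curve of multiplicity at least two which is not contracted.
Suppose that $H$ is joined to a cut curve $F$ by a chain, possibly empty, of
contracted $-2$-curves of multiplicity at least two. Suppose that no contracted
curve other than possibly $F$ is a neighbour of the chain. Then $H$ is free at
the point $Y\in\hX$ where it meets the chain, or $F$ if the chain is empty.
\end{lemma}

\begin{proof}
If $F$ is not contracted, then $Y$ is smooth or of type $A$, and Lemma
\ref{An}(1) applies. Assume that $F$ is contracted, so that $Y$ is not an RDP.
If the chain is empty, then $Z_Y\cdot F<0$ by \eqref{drop}. If not, the chain
is a $1$-configuration of $Y$. By Lemma \ref{config}(1) $Z_Y$ is reduced on it,
and so has intersection number $-1$ with the curve next to $H$. In both cases
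$H$ passes through a smooth point of $\hY$. Hence \eqref{star} holds with
$h=x$ and $\eta=0$.
\end{proof}

\begin{lemma}\label{fork}
Let $2\leq q<p$. Let $F_2,\dots,F_{p-1}$ be a chain of contracted $-2$-curves
with exactly three neighbours: a cut curve $F_1$ meeting $F_2$, a cut curve
$F'$ meeting $F_q$, and a curve $H=F_p$ which meets $F_{p-1}$ and is not
contracted. Assume that $Z$ has multiplicity $\min(j,q)$ on $F_j$ for
$1\leq j\leq p$. Let $Y\in\hX$ be the image of the chain.

Then $H$ fails to be free at $Y$ if and only if $p=sq+1$ for an integer $s$ and
$F_1$, $F'$ lie in a common infinitely near singularity of $X$ of level $s$.
\end{lemma}

\begin{proof}
We use induction on $p$, for all $X$ at once. If $F'$ is not contracted, then
$H$ is free at $Y$ by Lemma \ref{string}. So let $F'$ lie in $Y$. Then $Y$ is
not an RDP, and we apply Corollary \ref{step} with $h=x$ and a section $\zeta$
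of $\cO(K+H)$ whose residue does not vanish. Put $k=p-q$ and note that
\begin{equation}\label{orders}
\min(j,q)-\min(k,p-j)=j-k .
\end{equation}

\textbf{Step 1: $F_1$ does not lie in $Y$.} Apply Lemma \ref{chain} to $Y$ with
$l=1$ and $m=p$. The only curve of the chain which is not contracted in $\hY$
is $F_{k+1}$. The multiplicity of $Z_Y$ on $F_q$ is less than $q$, so
$Z_Y\cdot F'<0$ by \eqref{drop}. Thus $H$ passes through the point $P\in\hY$
obtained by contracting exactly $F_{k+2},\dots,F_{p-1}$; it is a smooth point
if $q=2$. For $j\geq k+1$ the multiplicity of $Z_Y$ on $F_j$ is $\min(k,p-j)$.
By \eqref{orders}, $x/t$ has order at least two along $H$ and along all curves
lying in $P$. Lemma \ref{An}(1) shows that \eqref{star} holds with $\eta=0$.
Hence $H$ is free at $Y$, as asserted.

\textbf{Step 2: the point $P$ when $F_1$ lies in $Y$.} From now on both $F_1$
and $F'$ lie in $Y$, and the chain is a $2$-configuration $B'$ of $Y$. By Lemma
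\ref{chain} with $l=0$ and $m=p$, the multiplicity of $Z_Y$ on $F_j$ is
$\min(j,q,k,p-j)$, and $Z_Y\cdot F_j=0$ for $2\leq j\leq p-1$, $j\neq k$. If
$k\geq2$, then $Z_Y\cdot F_k=-1$. By \eqref{drop} we have $Z_Y\cdot F_1<0$ if
$k=1$, and $Z_Y\cdot F'<0$ if $k<q$.

So in all cases $F_{k+1},\dots,F_{p-1}$ contract to an $A_{q-1}$-singularity
$P$ of $\hY$, with $F_k$ and $H$ at opposite ends. By \eqref{orders}, $x/t$ has
order one along $F_{k+1}$. Lemma \ref{An}(1) gives
\begin{equation}\label{nonzero}
d(x/t)\otimes\zeta\notin\cQ_P .
\end{equation}
At all other points this tensor lies in $\cQ_{\hY}$.

\textbf{Step 3: $k=1$.} Suppose that \eqref{star} holds for some $\eta$. Then
$t^{-2}dt\otimes\eta$ is holomorphic on a punctured neighbourhood of $P$. Near
$P$ the divisor of $t$ on $\hY$ is the reduced curve $F_1+F'$. So
$\eta/t^2\in\omega_P$, and the second term of \eqref{star} lies in $\cQ_P$.
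This contradicts \eqref{nonzero}. Hence $H$ is not free at $Y$, which is the
assertion with $s=1$.

\textbf{Step 4: $k\geq2$.} Now $F_k$ is a $-2$-curve of multiplicity
$\min(q,k)\geq2$ in $Z_Y$, with $Z_Y\cdot F_k=-1$. Let $\eta_0$ be the form
$\eta_{F_k}$ for the singularity $Y$. The function $t$ has order one along
$F_{p-1}$, so $t^{-2}dt\otimes\eta_0\notin\cQ_P$. By \eqref{nonzero} and Lemma
\ref{An}(2), we can scale $\eta_0$ so that \eqref{star} holds at $P$ with
$\eta=\eta_0$. It follows that $H$ is free at $Y$ if $F_k$ is free at all its
points in $\hY$ other than $P$.

For $2\leq k\leq q$ this is so by Lemma \ref{string}, applied to $Y$. As
$p\not\equiv1\pmod q$ for these $k$, the assertion holds.

\textbf{Step 5: $k>q$.} Apart from $P$, the only singular point of $\hY$ on
$F_k$ is the point $Y'$ in which $F_2,\dots,F_{k-1}$ lie. We claim that
\begin{equation}\label{recursion}
\text{$H$ is free at $Y$}\iff\text{$F_k$ is free at $Y'$}.
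\end{equation}
One implication was shown in Step 4. For the other, let $\eta$ satisfy
\eqref{star}, and put $S=S(Y)$. The image of $B'$ in $S$ is $F_k$. It contains
two singular points, namely $P$ and the point $P'$ of type $A$ obtained by
contracting $F_2,\dots,F_{k-1}$.

The tensor $t^{-2}dt\otimes(\eta-\eta_0)$ lies in $\cQ_S$ at $P$, since $\eta$
and $\eta_0$ both satisfy \eqref{star} there. Away from $P$, \eqref{star} gives
\begin{equation}\label{away}
t^{-2}dt\otimes\eta\in\cQ_{S/\hY}\subset\cQ_S .
\end{equation}
The tensor $t^{-2}dt\otimes\eta_0$ lies in $\cQ_S$ at smooth points. It does so
at $P'$ too, by Lemma \ref{An}(1), because $t$ has order at least two along
$F_2,\dots,F_k$. Thus Lemma \ref{weak} applies to $\eta-\eta_0$ and the
$2$-configuration $B'$. It shows that $\eta-\eta_0\in t^2\omega_S$ along $F_k$.

Together with \eqref{away} this gives
$t^{-2}dt\otimes\eta_0\in\cQ_{S/\hY}$ at $P'$. The same holds at the other
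points of $S$ over $Y'$, where $\eta_0/t^2\in\omega_S$. By Proposition
\ref{local} this tensor lies in $\cQ_{Y'}$, which proves \eqref{recursion}.

For $j\leq k$ the multiplicity of $Z_Y$ on $F_j$ is $\min(j,q)$. So the
hypotheses of the lemma hold with $X$, $Y$, $p$ replaced by $Y$, $Y'$, $k$. By
induction, $F_k$ fails to be free at $Y'$ if and only if $k=(s-1)q+1$ and $F_1$,
$F'$ lie in a common infinitely near singularity of $Y$ of level $s-1$. This is
the condition in the lemma.
\end{proof}

We can now state the result for an arbitrary rational singularity. Let $D$ be
the sum of the cycles $D_B$ over the blocks which are not configurations, and
let $L$ be the sum of the $-2$-curves of multiplicity one in $Z$. Blowing up
points of multiplicity at least three as long as possible gives a partial
resolution $X^*$ with only RDPs. For a curve $H$ which is not contracted, let
$\mu(H)$ be the sum of the Milnor numbers of the singular points of $X^*$ on
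$H$. All of these are determined by the dual graph.

\begin{theorem}\label{general}
For every rational surface singularity $X$ with $e\geq4$,
\[
\nu(X)+\sum_H\max\bigl(0,\,-2Z\cdot H-1-\mu(H)\bigr)\ \leq\ c(X)\ \leq\
\nu(X)+D\cdot(K-Z),
\]
where $H$ runs through the components of $D$ with $Z\cdot H<0$. If $Z\cdot H<0$
for all components $H$ of $D$, then
\[
c(X)=\nu(X)+h^1(\cO_D(2Z+L)).
\]
In particular $c(X)=\nu(X)$ if $Z$ is almost reduced.
\end{theorem}

\begin{proof}
By Proposition \ref{dual} and Corollary \ref{split}, $c(X)=\sum_B\dim W_B$.

\textbf{The configurations.} For $1$- and $2$-configurations $W_B=0$ by Lemma
\ref{weak}. Let $B$ be the $3$-configuration \eqref{shape}, and put $H=F_p$.
The singular points of $S$ on $H$ are of type $A$, with $H$ at an end, and $Z$
has multiplicity at least two on all of $B$. By Lemma \ref{An}(1), $\eta_H$
satisfies the condition of Lemma \ref{weak}. Hence $W_B\subset\CC\eta_H$, with
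equality if and only if $H$ is free at all its points. Lemma \ref{string}
applies to the branch from $H$ to $F_{p+q-1}$. If $p=q$, it also applies to the
branches to $F_1$ and $F'$. If $p>q$, there is one other branch, and Lemma
\ref{fork} applies to it. So $\dim W_B$ is $1$ if $B$ is essential and $0$ if
not. We conclude that
\[
c(X)=\nu(X)+\dim\bigl(W\cap H^0(\omega_D(-2Z))\bigr).
\]

\textbf{The upper bound.} We compute $h^0(\omega_D(-2Z))$; compare
\cite[Proposition 4.3]{CG}. We have $H^1(-E)=0$, and $\cO(K-Z)$ is globally
generated, so $H^1(K-Z-E)=0$. As $\omega_D(-2Z)$ is a quotient of
$\cO(K-Z-E)$, it follows that
\[
h^0(\omega_D(-2Z))=-\chi(\cO_D)-2Z\cdot D .
\]
The number $\chi(\cO_D)-E\cdot D=\chi(\cO_{E+D})-1$ is non-negative, and so is
the corresponding number for the cycle $Z-E-D$, which is disjoint from $D$.
The two add up to $\chi(\cO_Z)-1=0$. Hence $\chi(\cO_D)=E\cdot D$. Using
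$D^2=D\cdot(Z-E)$ and Riemann--Roch we get $K\cdot D=-(E+Z)\cdot D$, and
therefore $h^0(\omega_D(-2Z))=D\cdot(K-Z)$.

\textbf{The lower bound.} Let $H$ be any curve of multiplicity at least two
which is not contracted. Let $\eta\in H^0(K-2Z+H)$, and put $\zeta=\eta/x^2$.
Apply Corollary \ref{step} repeatedly, with the second term of \eqref{star}
equal to zero. We find that \eqref{cond} holds if $dh\otimes\zeta\in\cQ_P$ at
each singular point $P$ of $X^*$ on $H$, where $h$ is a certain function
vanishing at least doubly along $H$.

If $\zeta_0$ is a section of $\cO(K+H)$ over $P$ with non-vanishing residue,
then $dh\otimes\zeta_0$ lies in the reflexive hull of $\cQ_P\cong\Omega_P$. By
local duality $\Omega_P^{\vee\vee}/\Omega_P$ is dual to $T^1_P$, so its length
is the Milnor number $\mu_P$, and it is annihilated by $\fm_P^{\mu_P}$. The
condition at $P$ thus holds if the residue of $\zeta$ vanishes there to order
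$\mu_P$. Since $\omega_H(-2Z)$ has degree $-2Z\cdot H-2$, we obtain
\begin{equation}\label{lower}
\dim\bigl(W\cap H^0(\omega_H(-2Z))\bigr)\geq-2Z\cdot H-1-\mu(H).
\end{equation}
For different $H$ the forms $\zeta$ have different polar curves, so the sum of
these subspaces is direct.

\textbf{The exact value.} Assume that no component of $D$ is contracted, and
let $\eta\in H^0(K-2Z+D)$. Let $Y$ be a singular point of $\hX$ on $D$.

Suppose first that $D$ meets no $-2$-curve lying in $Y$. Then no RDP infinitely
near to $Y$ is on the strict transform of $D$. Repeated use of Corollary
\ref{step} shows that \eqref{cond} holds at $Y$.

Suppose next that $D$ meets a $-2$-curve $F$ lying in $Y$. Then $F$ belongs to
a block which is not a configuration, and it is not a component of $D$. So it
has multiplicity one. Conversely, if a component $F$ of $L$ meets $D$, then
$Z\cdot F\leq0$ forces $F$ to be contracted and to have a single neighbour, of
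multiplicity two. Hence $Y$ is an $A_1$-singularity, $x$ has order one along
$F$, and $D$ is reduced at $D\cap F$. By Lemma \ref{An}(1), \eqref{cond} holds
at $Y$ if and only if $\eta$, as a section of $\omega_D(-2Z)$, vanishes at
$D\cap F$.

Thus $W\cap H^0(\omega_D(-2Z))=H^0(\omega_D(-2Z-L))$, which is dual to
$H^1(\cO_D(2Z+L))$. If $Z$ is almost reduced, then $D=0$.
\end{proof}

The following corollary completes the proof of the theorem in the introduction.

\begin{corollary}
If $Z$ is almost reduced, then
\begin{align*}
\dim T^1_X&=h^1(\tX,\Theta_{\tX})+\sum_Y(e_Y-4)+\nu(X),\\
\dim T^2_X&=\sum_Y(e_Y-2)(e_Y-4)+\nu(X),
\end{align*}
summed over the infinitely near singularities $Y$ with $e_Y\geq4$.
\end{corollary}

\begin{proof}
Let $Y\neq X$ be such a singularity. Since $Z_Y\leq Z$, the cycle $Z_Y$ is
almost reduced. A $3$-configuration of $Y$ would be contained in a
configuration of $X$ with the same three neighbours. By \eqref{shape} the two
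would be equal, which is impossible as $F_p$ is not contracted. So $c(Y)=0$.

Now iterate \eqref{CGformulas}. As recalled in the introduction of \cite{CG},
both $\dim T^2_{\hX}$ and $\dim T^1_{\hX}-h^1(\Theta_{\tX})$ are the sums of
the corresponding numbers for the singular points of $\hX$, and these numbers
vanish for an RDP.
\end{proof}

\begin{corollary}
Suppose that no RDP is infinitely near to $X$, for example that there are no
$-2$-curves. Then $c(X)=0$ if and only if the tangent cone of $X$ is reduced.
\end{corollary}

\begin{proof}
By (R1) and (R3), the tangent cone is reduced if and only if every curve which
is not contracted has multiplicity one. In that case \eqref{cond} forces
$\eta/x^2\in\omega_{\hX}$, so $W=0$. Otherwise \eqref{lower} gives $W\neq0$,
because $\mu(H)=0$.
\end{proof}

\begin{example}\label{example}
Let $k,\ell\geq0$. Consider the star-shaped graph with a central $-2$-curve and
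three arms. Two arms consist of a $-3$-curve followed by $\ell$ $-2$-curves,
and the third consists of $k$ $-2$-curves followed by a $-3$-curve. The
fundamental cycle has multiplicity two on the centre and on the $-2$-curves of
the third arm, and one elsewhere. We have $Z^2=-5$ and $K\cdot Z=3$, so the
graph is rational and $e=6$. There is one $3$-configuration, with $q=2$ and
$p=k+2$. If $k=2s-1$, then each of the first $s$ blowups removes the last curve
from each of the first two arms, as long as these arms last. Hence
\[
c(X)=\begin{cases}
0&\text{if $k$ is odd and $k<2\ell$,}\\
1&\text{otherwise.}
\end{cases}
\]
For $k=\ell=1$ the blowup has a single singular point, of embedding dimension
$5$, and $\dim T^2_X=8+3=11$.
\end{example}

\begin{remark}
The number $h^1(\cO_D(2Z+L))$ in Theorem \ref{general} depends only on the
graph. Indeed, if a line bundle $\mathcal{L}$ on $\tX$ has negative degree on a
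component $E_i$ of a cycle $\Delta$, then
$H^0(\mathcal{L}|_\Delta)=H^0(\mathcal{L}(-E_i)|_{\Delta-E_i})$. If it has no
such component, then $H^1(\mathcal{L}|_\Delta)=0$ and Riemann--Roch applies. For
instance, let the graph consist of a central $-b$-curve, $b\geq3$, and $b+1$
curves meeting it, of which $j$ are $-2$-curves. Then $D$ is the central curve,
and $c(X)=\max(0,2b-3-j)$.
\end{remark}

\end{document}
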